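\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\LL}{\Lambda}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cst}{\mathbf{c}_{k_\infty}^{\textup{stark}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\loc}{loc}

\begin{document}
\title{Stark units and main conjectures via non-split primes}
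\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uy\"ukboduk proved that Rubin's conjectural Stark elements compute the
characteristic ideal of the $p$-ramified Iwasawa module attached to an even
character $\chi$ of a totally real field. We give a short proof which uses no
Kolyvagin derivatives and quotes no bound from the theory of Euler systems.
The auxiliary primes are those at which $\chi$ is non-trivial, so their Euler
factors are units. They let us deform a presentation of the class group to a
matrix with coprime maximal minors, and unique factorization then gives the
required divisibility. Leopoldt's conjecture is not assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this note is Theorem~A of~\cite{Buy}, which expresses the
characteristic ideal of a $p$-ramified Iwasawa module through Stark elements.
We deduce it from class field theory, Tate's duality theorems, the Chebotarev
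theorem, Iwasawa's theorem that the module is torsion, and the analytic class
number formula.

The original proof cuts the local condition at $p$ down to a line and builds a
$\LL$-adic Kolyvagin system for the resulting Selmer structure. It then imports
primitivity from~\cite{BuyKS} and applies \cite{MR} Theorem~5.3.10. Later work
obtains divisibilities of the same kind in much greater generality. One route
is through Kolyvagin systems of higher rank \cite{BSS,BB}. Another, the
shortest we know of, contracts the Euler system to rank one and quotes Rubin's
bound (\cite{Ru00} \S II.3); see \cite{Maz,SK,Xu}. All of these rest on the
construction of derivative classes, the computation of their localizations,
and an inductive choice of primes that split completely in the field $L$ cut
out by the character.

We work with the primes that do \emph{not} split completely in $L$, and none
of those three steps occurs. The class group and the units along the cyclotomic
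tower are the cokernel and kernel of one matrix $B$ over the Iwasawa algebra
$\LL$ (\S\ref{sec:coh}). The point is to show that the Stark element is a
multiple of the vector of maximal minors of $B$. This would be automatic if the
minors were coprime. Now Euler factors at non-split primes are units, so the
Stark element lifts to extensions ramified at such primes. Global duality
provides two cyclic extensions of this kind over which $B$ acquires any linear
terms we like (\S\ref{sec:char}). A suitable choice makes the minors coprime in
$\LL[[X,Y]]$, and we set $X=Y=0$ (\S\ref{sec:deform}). The class number formula
turns the divisibility into an equality (\S\ref{sec:appl}).

Two earlier arguments are close to this one. Gras~\cite{Gras} used inert
auxiliary primes to derive the finite level main conjecture for real cyclic
fields, conditionally on a capitulation conjecture. Xu~\cite{Xu}, developing
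work of Fan and Wan and of OpenAI (see \S1.7 there), deforms a minimal two-term
complex along a tame cyclic extension with generic Bockstein map, and bounds
norms by maximal minors. That is also our basic mechanism. In~\cite{Xu} it is
applied over the localization $\LL_{(p)}$, and Rubin's theorem is used at all
other primes of height one. What we add is the use of non-split primes together
with two deformation variables, which treats all of $\LL$ at once, and
Proposition~\ref{prop:cup}, which prescribes the Bockstein map by a duality
argument with no formula for it in terms of Frobenius elements.

The remaining devices are familiar. For the vector of minors see \cite{BS} and
\cite{SK} Proposition~2.1, and for Bockstein maps as cup products see
\cite{LLSWW}. Our compactness step is an elementary case of the patching
of~\cite{TW}, and the class number formula is used in the customary way, as
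in~\cite{Ru92,BuyKS}.

\subsection{Notation}
\label{notation}
Let $p$ be an odd prime and $k$ a totally real field with $[k:\QQ]=r$. Write
$k_\infty=\bigcup k_n$ for its cyclotomic $\ZZ_p$-extension,
$\Gamma_n=\Gal(k_n/k)$ and $\LL=\varprojlim\ZZ_p[\Gamma_n]$. For $F\supset k$
put $F_n=Fk_n$, where $n\leq\infty$. Let $\chi:G_k\to\ZZ_p^\times$ be a totally
even character of finite order, $L$ the field it cuts out, and
$\Delta=\Gal(L/k)$. This group is cyclic of order dividing $p-1$. Put
\[
T=\ZZ_p(1)\otimes\chi^{-1},\qquad \Tb=T/pT,\qquad \TT=T\otimes\LL .
\]
When a group ring serves as coefficients, $\sigma\in G_k$ acts on it as
multiplication by $\sigma^{-1}$, so that Shapiro's isomorphism is linear.

Fix a finite set $S$ of places of $k$ containing the infinite places and those
ramified in $L$. We keep the following hypotheses of~\cite{Buy}:
\begin{enumerate}
\item $L/k$ is unramified above $p$;
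\item $k/\QQ$ is unramified at $p$;
\item $\chi(\Fr_\wp)\neq1$ for all $\wp\mid p$;
\item no finite prime in $S$ splits completely in $L$;
\item Rubin's Conjecture $B'$ holds for the fields listed in
\S\ref{sec:stark}.
\end{enumerate}
The primes above $p$ ramify in $L_n$ for $n\geq1$, so adding them to $S$ does
not change the Stark elements of these fields. We add them.

Let $\Sigma$ consist of the infinite places and of \emph{all} primes of $k$
that do not split completely in $L$. It is an infinite set containing $S$. Let
$k_\Sigma$ be the maximal extension of $k$ unramified outside $\Sigma$, and
$\GG=\Gal(k_\Sigma/k)$. Local duality gives
\begin{equation}
\label{eq:h2}
H^2(k_v,\Tb)=0\qquad(v\in\Sigma),
\end{equation}
since for finite $v$ this group is dual to $H^0(k_v,\FF_p(\chi))$. By (2), the
extension $k(\mu_{p^\infty})/k$ is totally ramified above $p$. By (1) it is
therefore disjoint from $L$, and we may fix
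\begin{equation}
\label{eq:g}
g\in\GG\quad\text{acting trivially on $\mu_{p^\infty}$, with $\chi(g)\neq1$.}
\end{equation}

\subsection{Statement of the main result}
Let $M_\infty$ be the maximal abelian pro-$p$ extension of $L_\infty$
unramified outside $p$, and put $\XX=\Gal(M_\infty/L_\infty)^\chi$. Write
$H^1(k_p,-)=\bigoplus_{\wp\mid p}H^1(k_\wp,-)$. The localizations at $p$ of the
Stark elements $\varepsilon^\chi_{k_n}$, $n\geq1$, form an element $\cst$ of
$\bigwedge^rH^1(k_p,\TT)$; see \S\ref{sec:stark}.

\begin{thma}
Under hypotheses \textup{(1)--(5)},
\[
\ch\left(\Gal(M_\infty/L_\infty)^\chi\right)
=\ch\left(\bigwedge^rH^1(k_p,\TT)\big/\LL\cdot\cst\right).
\]
\end{thma}

This is the theorem of~\cite{Buy}, without the assumption of Leopoldt's
conjecture made there.

\section{Presentations of Iwasawa modules}
\label{sec:coh}
\subsection{Global cohomology of $T=\ZZ_p(1)\otimes\chi^{-1}$}
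For a finite abelian $p$-extension $K/k$ inside $k_\Sigma$, put
\[
E_K=(\mathcal{O}_{LK}^\times\otimes\ZZ_p)^\chi,\qquad
A_K=(\Cl(LK)\otimes\ZZ_p)^\chi .
\]
Let $t=\dim_{\FF_p}A_k/pA_k$ and $m=r+t$.

\begin{lemma}
\label{lem:kummer}
The group $H^i(\GG,T\otimes\ZZ_p[\Gal(K/k)])$ is $E_K$ for $i=1$ and $A_K$ for
$i=2$, and projections of group rings induce the norm maps. The space
$H^i(\GG,\Tb)$ has dimension $m$ for $i=1$, dimension $t$ for $i=2$, and is
zero otherwise.
\end{lemma}

\begin{proof}
Let $\GG'=\Gal(k_\Sigma/LK)$. The Kummer sequence and \cite{NSW} (8.3.11) give
exact sequences
\begin{gather*}
0\to\mathcal{O}_{LK,\Sigma}^\times/p^j\to H^1(\GG',\mu_{p^j})
\to\Cl_\Sigma(LK)[p^j]\to0,\\
0\to\Cl_\Sigma(LK)/p^j\to H^2(\GG',\mu_{p^j})\to
\textstyle\bigoplus_w\ZZ/p^j,
\end{gather*}
where $w$ runs over the finite primes of $LK$ above $\Sigma$. Each $w$ is fixed
by a non-trivial subgroup of the factor $\Delta$ of
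$\Gal(LK/k)=\Delta\times\Gal(K/k)$, and $\chi$ is faithful on $\Delta$. Hence
$(\bigoplus_w\ZZ_p)^\chi=0$. On $\chi$-parts the direct sum above thus
disappears, and the $\Sigma$-units and $\Sigma$-class group become $E_K$ and
$A_K$. Shapiro's lemma and passage to the limit over $j$ give the first
assertion.

Now take $K=k$ and $j=1$. By Dirichlet's theorem $E_k\cong\ZZ_p^r$, which gives
the two dimensions. Finally $H^0(\GG,\Tb)=0$ because $\Tb$ is odd, and
$\mathrm{cd}_p\,\GG\leq2$ by \cite{NSW} (8.3.18).
\end{proof}

By Lemma~\ref{lem:complex}, there is a $t\times m$ matrix $B$ with entries in
the maximal ideal $\mm_\LL$ such that the complex
\[
P=[\LL^m\stackrel{B}{\lra}\LL^t]\qquad\text{(degrees $1$ and $2$)}
\]
computes the $\GG$-cohomology of $\TT$ and of its quotients by ideals. We fix
$P$ from now on. It identifies $H^1(\GG,\Tb)$ with $\FF_p^m$ and $H^2(\GG,\Tb)$
with $\FF_p^t$. Apply Lemma~\ref{lem:kummer} to $P\otimes\ZZ_p[\Gamma_n]$ and
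take the limit. With $E_\infty=\varprojlim E_{k_n}$ and
$A_\infty=\varprojlim A_{k_n}$, we get the exact sequence
\begin{equation}
\label{eq:B}
0\lra E_\infty\lra\LL^m\stackrel{B}{\lra}\LL^t\lra A_\infty\lra0 .
\end{equation}

\subsection{Local cohomology at $p$}
\label{sec:local}
Let $\wp\mid p$. By (1) and (2), inertia at $\wp$ acts non-trivially on $\Tb$.
By \eqref{eq:h2} and the local Euler characteristic formula, $H^*(k_\wp,\Tb)$
is then concentrated in degree $1$, with dimension $[k_\wp:\QQ_p]$.
Lemma~\ref{lem:complex} shows that the semi-local cochain complex of $\TT$ is
homotopy equivalent to a free $\LL$-module $V$ of rank $r$, placed in degree
$1$. Thus
\[
V=H^1(k_p,\TT),\qquad V\otimes_\LL\ZZ_p[\Gamma_n]=H^1((k_n)_p,T).
\]
By Kummer theory and (3), the last group is the $\chi$-part of the $p$-completed
units of $L_n\otimes\QQ_p$. Since $P$ is a summand of the global cochain
complex, restriction of cochains gives a linear map
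\[
\ell:\LL^m\lra V
\]
which induces the localization map $\loc_p$ on $E_\infty$ and on every
$E_{k_n}$. We fix a basis of $V$ and regard $\ell$ as an $r\times m$ matrix.

\subsection{Comparison of Iwasawa modules}
\begin{prop}
\label{prop:det}
The determinant of the square matrix $\binom{B}{\ell}$ is non-zero and
generates $\ch(\XX)$.
\end{prop}

\begin{proof}
Class field theory (\cite{Wa} Corollary~13.6) gives the exact sequence
\[
0\lra V/\loc_p(E_\infty)\lra\XX\lra A_\infty\lra0 .
\]
As $L$ is totally real, $\XX$ is $\LL$-torsion by Iwasawa's theorem
(\cite{NSW} (10.3.25) and (11.3.2)). By \eqref{eq:B}, the cokernel of
$\binom{B}{\ell}:\LL^m\to\LL^t\oplus V$ is also an extension of $A_\infty$ by
$V/\loc_p(E_\infty)$. So it is torsion and has the same characteristic ideal as
$\XX$. For a square presentation that ideal is generated by the determinant.
\end{proof}

\subsection{Maximal minors}
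\begin{define}
Let $C$ be a $t\times m$ matrix over a commutative ring $R$. View its rows
$c_1,\dots,c_t$ as linear forms on $R^m$. Define $z(C)\in\bigwedge^rR^m$ by
requiring that
\[
(\varphi_1\wedge\dots\wedge\varphi_r)(z(C))
=\det(c_1,\dots,c_t,\varphi_1,\dots,\varphi_r)
\]
for all linear forms $\varphi_j$. We say that $C$ \emph{kills}
$\eta\in\bigwedge^rR^m$ if
$(c_i\wedge\varphi_2\wedge\dots\wedge\varphi_r)(\eta)=0$ for all $i$ and all
$\varphi_j$.
\end{define}

The coordinates of $z(C)$ are the $t\times t$ minors of $C$ up to sign, and $C$
kills $z(C)$. Both notions are preserved by ring homomorphisms.

\begin{lemma}
\label{lem:ufd}
Suppose that $R$ is a unique factorization domain and that $C$ has two non-zero
coprime $t\times t$ minors. If $C$ kills $\eta$, then $\eta\in R\cdot z(C)$.
\end{lemma}

\begin{proof}
Over the fraction field $C$ has rank $t$, and the elements it kills form the
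line $\bigwedge^r\ker C$. So $\eta=h\,z(C)$ with $h$ in the fraction field. The
denominator of $h$ divides every $t\times t$ minor, so it is a unit.
\end{proof}

\section{Divisibility of Stark units}
\subsection{Stark elements and their norm relations}
\label{sec:stark}
As in \cite{Buy} \S3.1, Rubin's auxiliary set of primes is taken to be
$\{\qq\}$, where $\qq\notin S$ is odd and the factor
$1-\mathbf{N}\qq\cdot\Fr_\qq^{-1}$ is a unit of $\ZZ_p[\Delta]$. (Any odd
$\qq$ split completely in $L$ with $p\nmid\mathbf{N}\qq-1$ will do.) The factor
is then a unit in all the $p$-adic group rings below, and the congruence
condition at $\qq$ does not affect $p$-completed unit groups. We divide this
factor out of the Stark elements.

For a product $\tau$ of distinct primes of $\Sigma\setminus(S\cup\{\qq\})$, let
$k(\tau)$ be the maximal $p$-extension of $k$ in the ray class field modulo
$\tau$. The letter $F$ will denote $k$ or one of the $k(\tau)$. Then
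$F_\infty\subset k_\Sigma$ and $F\cap k_\infty=k$, so
\[
R_F:=\ZZ_p[[\Gal(F_\infty/k)]]=\LL[\Gal(F/k)].
\]
Hypothesis (5) concerns the fields $LK$ with $K=F_n$. These are among the
fields used in~\cite{Buy}.

Let $S_K$ be the union of $S$ and the primes ramified in $K$. Fix places
$w_1,\dots,w_r$ of $\overline{k}$ above the real places of $k$, and put
\[
\lambda_i(u)=-\sum_{\sigma\in\Gal(LK/k)}\log|\sigma u|_{w_i}\,\sigma^{-1}.
\]
Conjecture $B'$ of \cite{Ru96} provides
$\varepsilon_{LK}\in\QQ\otimes\bigwedge^r\mathcal{O}_{LK,S_K}^\times$, the
exterior power being over the group ring. Since $S_K\subset\Sigma$, its
$\chi$-component $\varepsilon_K^\chi$ lies in $\QQ_p\otimes\bigwedge^rE_K$. We
use three properties.
\begin{enumerate}
\item[(S1)] With $\rho$ running over the complex characters of $\Gal(LK/k)$ and
$e_\rho$ their idempotents,
\[
(\lambda_1\wedge\dots\wedge\lambda_r)(\varepsilon_{LK})
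=\lim_{s\to0}s^{-r}\sum_\rho L_{S_K}(s,\rho^{-1})e_\rho .
\]
\item[(S2)] For all $\ZZ_p[\Gal(K/k)]$-linear forms $\varphi_j$ on $E_K$,
\[
(\varphi_1\wedge\dots\wedge\varphi_r)(\varepsilon_K^\chi)\in\ZZ_p[\Gal(K/k)].
\]
\item[(S3)] For $K\subset K'$, the $r$-th exterior power of the norm sends
$\varepsilon_{K'}^\chi$ to
\[
\prod_{v\in S_{K'}\setminus S_K}
\left(1-\chi(\Fr_v)^{-1}\Fr_v^{-1}\right)\cdot\varepsilon_K^\chi .
\]
\end{enumerate}
The first two are part of the conjecture. The third is the formal consequence
of (S1) recorded in \cite{Ru96} Proposition~6.1.

By the last part of Lemma~\ref{lem:complex}, the cohomology of $T\otimes R_F$
is computed by a matrix $B_F$ over $R_F$ that lifts $B=B_k$.

\begin{lemma}
\label{lem:eta}
The $\varepsilon_{F_n}^\chi$ define an element $\eta_F\in\bigwedge^rR_F^m$
killed by $B_F$. The augmentation $R_F\to\LL$ sends $\eta_F$ into
$\LL^\times\cdot\eta_k$, and $(\bigwedge^r\ell)(\eta_k)=\cst$.
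\end{lemma}

\begin{proof}
Let $K=F_n$ and $R=\ZZ_p[\Gal(K/k)]$. By Lemma~\ref{lem:kummer}, $E_K$ is the
kernel of $B_F$ on $R^m$. Apply (S2) to the coordinate forms of $R^m$: the
image of $\varepsilon_K^\chi$ in $\QQ_p\otimes\bigwedge^rR^m$ lies in
$\bigwedge^rR^m$. It is killed by $B_F$, whose rows vanish on $E_K$. As
$S_{F_n}$ does not depend on $n$, (S3) shows that these images are compatible.
Their limit is $\eta_F$.

For $v\in S_F\setminus S$ the value $\chi(\Fr_v)$ is a non-trivial $(p-1)$-st
root of unity, so the Euler factor at $v$ is a unit of $\LL$. This gives the
second assertion. The third holds because $\ell$ induces $\loc_p$ on each
$E_{k_n}$.
\end{proof}

\subsection{Choosing characters}
\label{sec:char}
\begin{prop}
\label{prop:cup}
Let $N\geq1$, let $S'\subset\Sigma$ be finite, and let
$J:H^1(\GG,\Tb)\to H^2(\GG,\Tb)$ be any linear map. There is a continuous
homomorphism $\psi:\GG\to\ZZ/p^N$, trivial on the decomposition groups at $S'$,
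such that $\psi\cup u=Ju$ for all $u$.
\end{prop}

Choose cocycles $u_1,\dots,u_m$ representing a basis of $H^1(\GG,\Tb)$. Let
$\GG$ act on $W=\Tb^m\oplus\ZZ/p^N$ by
$\sigma(x,a)=(\sigma x+a\,(u_i(\sigma))_i,\,a)$, and let
$W^*=\Hom(W,\mu_{p^\infty})$. We have mutually dual exact sequences
\begin{gather}
\label{eq:W}
0\lra\Tb^m\lra W\lra\ZZ/p^N\lra0,\\
\label{eq:Wdual}
0\lra\mu_{p^N}\lra W^*\lra\FF_p(\chi)^m\lra0 .
\end{gather}

\begin{lemma}
\label{lem:sha}
A class in $H^1(\GG,W^*)$ which is locally trivial at all but finitely many
$v\in\Sigma$ is zero.
\end{lemma}

\begin{proof}
First, every non-zero submodule of $W^*$ meets $\mu_{p^N}$. Otherwise $W^*$
would contain a copy of $\FF_p(\chi)$ injecting into $\FF_p(\chi)^m$. Dually,
some equivariant map $W\to\Tb$ would restrict to a non-zero map
$(x_i)\mapsto\sum a_ix_i$ on $\Tb^m$. Then $\sum a_iu_i$ would be the
coboundary of the image of $(0,1)$, contrary to the choice of the $u_i$.

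Let $\GG_1=\Gal(k_\Sigma/L(\mu_{p^N}))$, and let $H$ be the kernel of the
equivariant homomorphism $(u_i)_i:\GG_1\to\Tb^m$. Then $H$ is normal in $\GG$
and acts trivially on $W^*$. Let $c$ be a cocycle representing the given class.
We claim that $c(H)=0$.

Suppose $\chi(\sigma)\neq1$. Pass to a finite quotient of $\GG$ through which
$c$, $\chi$ and the action on $W^*$ factor. There $\sigma$ is a Frobenius
element at infinitely many primes, by Chebotarev's theorem, and these primes
lie in $\Sigma$. Hence $c(\sigma)\in(\sigma-1)W^*$. Apply this to $g$ and to
$\nu g$, with $g$ as in \eqref{eq:g} and $\nu\in H$:
\[
c(\nu)=c(\nu g)-c(g)\in(g-1)W^* .
\]
In \eqref{eq:Wdual}, $g-1$ is zero on the left term and bijective on the right
term, so $(g-1)W^*\cap\mu_{p^N}=0$. Since $c(H)$ is a submodule of $W^*$, the
claim follows from the first paragraph.

It remains to show that $H^1(\GG/H,W^*)=0$. It suffices to treat the
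composition factors $Z=\mu_p$ and $Z=\FF_p(\chi)$, for which we have the exact
sequence
\[
H^1(\GG/\GG_1,Z)\lra H^1(\GG/H,Z)\lra\Hom_\GG(\GG_1/H,Z).
\]
The left term vanishes because the abelian group $\GG/\GG_1$ acts on $Z$ by a
non-trivial character. The right term vanishes because $\GG_1/H$ embeds in
$\Tb^m$ and $\Tb\not\cong Z$. Indeed $\Tb\not\cong\mu_p$ as $\chi\neq1$, and
$\Tb$ is odd while $\FF_p(\chi)$ is even.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cup}]
We use two parts of Poitou--Tate duality, both valid for infinite $\Sigma$
(\cite{NSW} (8.6.7) and (8.6.10)). The subgroups of $H^2(\GG,W)$ and
$H^1(\GG,W^*)$ of classes locally trivial on $\Sigma$ are dual. The images of
$H^1(\GG,W)$ and $H^1(\GG,W^*)$ in the restricted products over $\Sigma$ of the
local groups are exact annihilators of each other. With Lemma~\ref{lem:sha}
these give:
\begin{enumerate}
\item[(a)] $H^2(\GG,W)\to\prod_{v\in\Sigma}H^2(k_v,W)$ is injective;
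\item[(b)] $H^1(\GG,W)\to\bigoplus_{v\in S'}H^1(k_v,W)$ is surjective.
\end{enumerate}
To see (b), take an element of $\bigoplus_{v\in S'}H^1(k_v,W^*)$ annihilating
the image and extend it by zero. It comes from a global class which is locally
trivial on $\Sigma\setminus S'$, so it is zero.

By \eqref{eq:h2} and (a), the map $H^2(\GG,\Tb^m)\to H^2(\GG,W)$ is zero. So
the connecting map of \eqref{eq:W},
\[
H^1(\GG,\ZZ/p^N)\lra H^2(\GG,\Tb)^m,\qquad
\psi\longmapsto(u_i\cup\psi)_i=-(\psi\cup u_i)_i ,
\]
is surjective. Choose $\psi$ with $\psi\cup u_i=Ju_i$ for all $i$. By
\eqref{eq:h2} again, the restriction of $\psi$ at each $v\in S'$ lifts to
$H^1(k_v,W)$. By (b) these lifts come from a single class in $H^1(\GG,W)$.
Subtracting its image from $\psi$ leaves the cup products unchanged and makes
$\psi$ trivial at $S'$.
\end{proof}

\subsection{Deforming the presentation}
\label{sec:deform}
\begin{thm}
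\label{thm:div}
There is $h_\chi\in\LL$ such that $\eta_k=h_\chi\,z(B)$.
\end{thm}

\begin{proof}
If $t=0$, then $z(B)$ is a basis of $\bigwedge^r\LL^m$. Assume $t>0$. The ring
$\Omega=\LL[[X,Y]]$ is a compact unique factorization domain. For $N\geq1$ put
\[
I_N=\left((1+X)^{p^N}-1,\ (1+Y)^{p^N}-1\right)\subset\mm_\Omega^{N}.
\]
Consider the $t\times m$ matrices $J_1=(1_t\mid0)$ and $J_2=(0\mid1_t)$.

Fix $N$. Proposition~\ref{prop:cup}, with $S'=(S\cup\{\qq\})\cap\Sigma$, gives
$\psi_1,\psi_2:\GG\to\ZZ/p^N$ with $\psi_i\cup u=J_iu$. Both characters are
tamely ramified, at finitely many primes of $\Sigma\setminus S'$, so they factor
through $\Gal(F/k)$ for some $F=k(\tau)$. Define a homomorphism of
$\LL$-algebras
\[
\pi:R_F\lra\Omega/I_N,\qquad
\sigma\longmapsto(1+X)^{-\psi_1(\sigma)}(1+Y)^{-\psi_2(\sigma)}
\quad(\sigma\in\Gal(F/k)).
\]
Modulo $(X,Y)$ it is the augmentation.

We compute the linear terms of $\pi(B_F)$ modulo $\mm_\LL$. On the quotient
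$\FF_p[X]/(X^2)$ of $\Omega/I_N$, an element $\sigma\in\GG$ acts by
$1+\psi_1(\sigma)X$. For a cocycle $u$ with values in $\Tb$, the coboundary of
$u\otimes1$ is therefore
$(\sigma,\sigma')\mapsto\psi_1(\sigma)\,\sigma u(\sigma')\otimes X$. So the
connecting map $H^1\to H^2$ of
\[
0\lra\Tb\stackrel{X}{\lra}\Tb\otimes\FF_p[X]/(X^2)\lra\Tb\lra0
\]
is $u\mapsto\psi_1\cup u=J_1u$. Computed on the two-term complex, the same map
is the coefficient of $X$ in $\pi(B_F)$ modulo $\mm_\LL$. Likewise the
coefficient of $Y$ is $J_2$.

Divide $\eta_F$ by the unit of Lemma~\ref{lem:eta}, apply $\pi$, and lift the
result to $\eta^{(N)}\in\bigwedge^r\Omega^m$. Lift $\pi(B_F)$ to a matrix
$B^{(N)}$ over $\Omega$. Then:
\begin{enumerate}
\item[(i)] $B^{(N)}\equiv B$ and $\eta^{(N)}\equiv\eta_k$ modulo $(X,Y)$;
\item[(ii)] $B^{(N)}\equiv XJ_1+YJ_2$ modulo $\mm_\LL\Omega+(X,Y)^2$;
\item[(iii)] $B^{(N)}$ kills $\eta^{(N)}$ modulo $I_N$.
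\end{enumerate}
The sizes of these arrays do not depend on $N$. By compactness, a subsequence
of the pairs $(B^{(N)},\eta^{(N)})$ converges to a pair
$(\widetilde B,\widetilde\eta)$. The limit satisfies (i) and (ii), and
$\widetilde B$ kills $\widetilde\eta$ because $I_N\subset\mm_\Omega^N$.

The first $t$ columns of $XJ_1+YJ_2$ form a triangular matrix with diagonal
$X$, and the last $t$ columns form one with diagonal $Y$. By (ii), the
corresponding minors of $\widetilde B$ reduce modulo $\mm_\LL$ to series in
$\FF_p[[X,Y]]$ whose forms of lowest degree are $X^t$ and $Y^t$. These minors
are coprime in $\Omega$. For a common prime factor would reduce to a non-zero
series without constant term, and its form of lowest degree would divide both
$X^t$ and $Y^t$.

Lemma~\ref{lem:ufd} now gives $\widetilde\eta\in\Omega\cdot z(\widetilde B)$.
Set $X=Y=0$ and use (i).
\end{proof}

\section{Application to main conjectures}
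\label{sec:appl}
It remains to see that $h_\chi$ is a unit, and this can be checked over $L$.
Let $\Xi$ be the set of faithful characters $\Delta\to\ZZ_p^\times$. Hypotheses
(1)--(5) depend on $\chi$ only through $L$, so everything above applies to each
$\xi\in\Xi$. Write $E^\xi$ and $A^\xi$ for the groups $E_k$ and $A_k$ formed
with $\xi$. Choose $a_\xi\in\QQ_p$ with
$\ZZ_p\,\varepsilon_k^\xi=a_\xi\bigwedge^rE^\xi$.

\begin{lemma}
\label{lem:cnf}
The numbers $\prod_{\xi\in\Xi}a_\xi$ and $\prod_{\xi\in\Xi}|A^\xi|$ differ by a
factor in $\ZZ_p^\times$.
\end{lemma}

\begin{proof}
Write $\sim$ for equality of real numbers up to $\ZZ_{(p)}^\times$, and $L^*$
for the leading coefficient at $s=0$. Let
$U=\mathcal{O}_L^\times\otimes\ZZ_{(p)}$, let $A$ be the $p$-part of $\Cl(L)$,
and let $D$ be the degree zero part of the free $\ZZ_{(p)}$-module on the real
places of $L$. Dirichlet's isomorphism $\RR\otimes U\to\RR\otimes D$ is
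\[
\lambda(u)=-\sum_w\log|u|_w\,w=\sum_i\lambda_i(u)w_i .
\]
Put $d=|\Delta|$. For $j\mid d$, let $e_j\in\ZZ_{(p)}[\Delta]$ be the sum of the
$e_\rho$ with $\rho$ of order $j$. Let $\mathrm{Reg}_j$ be the determinant of
$\lambda$ with respect to $\ZZ_{(p)}$-bases of $e_jU$ and $e_jD$.

Let $L'/k$ be the subextension of $L/k$ of degree $d'$. As $p\nmid d$, the
analogues of $U$, $A$, $D$ for $L'$ are the $\Gal(L/L')$-invariants, that is,
the sums of the $e_j$-parts over $j\mid d'$. (A place of $L'$ is identified
with the sum of the places above it, which respects $\lambda$.) So the class
number formula $\zeta_{L'}^*(0)=-h_{L'}\mathrm{Reg}_{L'}/2$ reads
\[
\prod_{j\mid d'}\ \prod_{\mathrm{ord}\,\rho=j}L^*(0,\rho)\ \sim\
\prod_{j\mid d'}|e_jA|\,\mathrm{Reg}_j .
\]
By induction on $d'$, the relation holds for each $j$ separately. Take $j=d$.
For $\rho$ of order $d$ and a finite $v\in S$, the Euler factor of $\rho$ at
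$v$ and $s=0$ is either $1$ or, by (4), $1-\zeta$ with $\zeta^d=1\neq\zeta$.
The product of all these factors is an integer prime to $p$. Hence each
$L_S(s,\rho)$ vanishes to order exactly $r$, as $L(s,\rho)$ does, and
\begin{equation}
\label{eq:cnf}
\prod_{\mathrm{ord}\,\rho=d}L_S^*(0,\rho)\ \sim\ |e_dA|\,\mathrm{Reg}_d .
\end{equation}

The ring $\mathcal{O}=e_d\ZZ_{(p)}[\Delta]\cong\ZZ_{(p)}[\mu_d]$ is a
semi-local Dedekind domain, hence principal. Since $d>1$, the $e_dw_i$ form an
$\mathcal{O}$-basis of $e_dD$. The torsion-free module $e_dU$ therefore has a
basis $y_1,\dots,y_r$. By (4), units and $S$-units have the same $e_d$-part
over $\QQ$, so
\[
e_d\varepsilon_L=a\cdot y_1\wedge\dots\wedge y_r
\qquad\text{with }a\in\QQ\otimes\mathcal{O}.
\]
By (S1), $a\det(\lambda_i(y_j))=\sum_{\mathrm{ord}\,\rho=d}
L_S^*(0,\rho^{-1})e_\rho$. Take the norm $\mathbf{N}$ from
$\RR\otimes\mathcal{O}$ to $\RR$. Since
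$\mathbf{N}\det(\lambda_i(y_j))\sim\mathrm{Reg}_d$, we get
$\mathbf{N}a\sim|e_dA|$ from \eqref{eq:cnf}. Finally $d\mid p-1$, so
$\ZZ_p\otimes\mathcal{O}=\prod_{\xi\in\Xi}\ZZ_p$. Therefore
$|e_dA|=\prod_\xi|A^\xi|$ and $\mathbf{N}a=\prod_\xi\xi(a)$, while
$\xi(a)\ZZ_p=a_\xi\ZZ_p$.
\end{proof}

\begin{thm}
\label{thm:unit}
The element $h_\chi$ is a unit of $\LL$.
\end{thm}

\begin{proof}
Denote the augmentation $\LL\to\ZZ_p$ by $f\mapsto f(0)$. The matrix $B(0)$ has
kernel $E^\chi$ and finite cokernel $A^\chi$. Its Smith normal form shows that
$z(B(0))$ generates $|A^\chi|\bigwedge^rE^\chi$. Since
$\eta_k(0)=\varepsilon_k^\chi$, Theorem~\ref{thm:div} gives
$a_\chi\ZZ_p=h_\chi(0)|A^\chi|\ZZ_p$. The same holds for every $\xi\in\Xi$. By
Lemma~\ref{lem:cnf}, the product of the $p$-adic integers $h_\xi(0)$ is a unit.
So $h_\chi(0)$ is a unit, and then so is $h_\chi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
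The basis of $V$ chosen in \S\ref{sec:local} identifies
$\bigwedge^rH^1(k_p,\TT)$ with $\LL$. By Lemma~\ref{lem:eta},
Theorem~\ref{thm:div} and the definition of $z(B)$,
\[
\cst=h_\chi\cdot\Bigl(\bigwedge^r\ell\Bigr)(z(B))
=h_\chi\det\binom{B}{\ell}.
\]
The factor $h_\chi$ is a unit by Theorem~\ref{thm:unit}, and the determinant
generates $\ch(\XX)$ by Proposition~\ref{prop:det}.
\end{proof}

\appendix
\section{Galois cohomology via two-term complexes}
The following form of the existence of minimal complexes is standard. We prove
it because we apply it to $\GG$, where infinitely many primes may ramify.

\begin{lemma}
\label{lem:complex}
Let $(R,\mm)$ be a complete noetherian local ring with residue field $\FF_p$.
Let $D$ be a free $R$-module of finite rank with a continuous linear action of a
profinite group $G$. Suppose that $H^i(G,D/\mm D)$ has finite dimension $a$ for
$i=1$ and $b$ for $i=2$, and vanishes otherwise. Then the continuous cochain
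complex $C^\bullet(G,D)$ is the direct sum of a contractible complex and a
complex
\[
P=[R^a\lra R^b]
\]
in degrees $1$ and $2$, with differential zero modulo $\mm$. For finitely
generated $R$-modules $Q$, the projection onto $P$ induces isomorphisms
$H^i(G,D\otimes_RQ)\cong H^i(P\otimes_RQ)$. They are natural in $Q$ and
compatible with connecting maps.

If $R'$ is a non-zero quotient of $R$ and $P'$ has been constructed in this way
for $D\otimes_RR'$, then $P$ and its projection can be chosen to lift $P'$ and
its projection.
\end{lemma}

\begin{proof}
Put $C^i=C^i(G,D)$. Surjections of profinite groups have continuous sections,
so $Q\mapsto C^i(G,D\otimes Q)$ is exact on finitely generated modules. It
follows that $C^i(G,D\otimes Q)=C^i\otimes Q$, and that $C^i$ is flat and
$\mm$-adically complete. Flat modules over the artinian rings $R/\mm^j$ are
free. So any lift of a basis of $C^i/\mm C^i$ is a topological basis, meaning
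that $C^i$ is the $\mm$-adic completion of the free module on it.

Choose $\mathcal{H}_i\subset C^i$ lifting cocycles that give a basis of
$H^i(G,D/\mm D)$. Choose $\mathcal{B}_i\subset C^i$ lifting a basis of a
complement to the cocycles in $C^i/\mm C^i$. With $\partial$ the differential,
$\partial\mathcal{B}_{i-1}\sqcup\mathcal{H}_i\sqcup\mathcal{B}_i$ is a
topological basis of $C^i$. The subcomplex $Z$ topologically spanned by all the
$\mathcal{B}_i$ and $\partial\mathcal{B}_i$ is contractible. The quotient
$P=C^\bullet/Z$ is free on the $\mathcal{H}_i$, with differential zero modulo
$\mm$. The sequence $0\to Z\to C^\bullet\to P\to0$ splits in each degree, and
so it splits as a sequence of complexes because $Z$ is contractible. Tensoring
with $Q$ gives the isomorphisms. For the last assertion, take for
$\mathcal{H}_i$ and $\mathcal{B}_i$ lifts of the sets used over $R'$.
\end{proof}

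\end{document}
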